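# Nilfibres of parabolic nilradicals: singularities in type A, flatness and Weierstrass sections in types B, C, D

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a parabolic subgroup of a connected complex reductive group $G$, with derived group $P'$, and let $\mathfrak m$ be the nilradical of its Lie algebra. By Richardson's theorem, $P$ has a dense orbit in $\mathfrak m$. Hence $\mathbb C[\mathfrak m]^{P'}$ is a polynomial ring on the irreducible semi-invariants, and their weights are linearly independent. We call them the *generators* and write $g$ for their number. Their zero scheme is the *nilfibre* $\mathscr N$.

Call $P$ *flat* if the quotient map $\mathfrak m\to\mathbb C^g$ is flat, or equivalently if $\operatorname{codim}\mathscr N=g$. A *Weierstrass section* is an affine subspace of $\mathfrak m$ that maps isomorphically onto $\mathbb C^g$.

### Previous results

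In type A the generators are the Benlolo–Sanderson invariants $f_p$, indexed by the pairs $p$ of neighbouring columns [BS, JM, FJ1]. Fittouhi and Joseph constructed a Weierstrass section and one component of $\mathscr N$, of codimension $g$ [FJ1, FJ2]. They later constructed a family of such components, each with a section [FJ3]. The strongest result is in Fittouhi's preprint [F]: this family exhausts the components, and they have multiplicity one. These results do not describe the singularities of the components or their intersections.

In types B, C, D, Perelman [Pe] determined the generators. I know of no criterion for flatness or for the existence of a section in these types. The extension beyond type A is posed as a challenge in [FJ4, §1.1].

### New results

**Theorem 1.** *In type A, let $\mathcal F$ be the smallest family of closed subschemes of $\mathfrak m$ that contains the hypersurfaces $V(f_p)$ and is closed under scheme-theoretic intersection, union, and taking irreducible components. Then:*

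1. *Every member of $\mathcal F$ is reduced.*
2. *Every irreducible member is normal and Cohen–Macaulay, with rational singularities. In particular, this holds for every component of $\mathscr N$.*
3. *The pair $(\mathfrak m,\sum_pV(f_p))$ is log canonical.*

Next let $G=SO_{2n+m}$ with $m\ne2$, or $G=Sp_{2n+m}$. Let $P$ have diagonal blocks $(c_1,\dots,c_k,m,c_k,\dots,c_1)$, where $m\ge0$. Up to automorphism, these are all the parabolics in types B, C, D. Divide the positive integers $s$ into three kinds:

| | quadratic | Pfaffian | degenerate |
|---|---|---|---|
| $SO$ | $s<m$ | $s\ge m$, $s-m$ even | $s>m$, $s-m$ odd |
| $Sp$ | $s>m$ | $s\le m$, $s$ even | $s<m$, $s$ odd |

Let $r_s$ be the number of $l$ with $c_l=s$, and let $j_s$ be the largest such $l$. Call $s$ *active* in the following two cases, and define a set $\Sigma(s)$:

- $s$ is not degenerate and $r_s\ge1$. Put $\Sigma(s)=\{s\}$.
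- $s$ is degenerate and $r_s\ge2$. Put $\Sigma(s)=\{s-1,s+1\}\setminus\{0\}$.

**Theorem 2.**

(a) *$P$ is flat if and only if the sets $\Sigma(s)$, for $s$ active, are pairwise disjoint.*

(b) *If two consecutive integers are both active and quadratic, there is no Weierstrass section.*

(c) *If there are no such integers, and no $\Sigma(s)$ is covered by the sets $\Sigma(s')$ with $j_{s'}<j_s$, there is an explicit Weierstrass section.*

*In particular, a flat $P$ has a Weierstrass section if and only if no two consecutive integers are active and quadratic.*

**Corollary 3.** *The simple groups all of whose parabolics have a Weierstrass section are exactly those of types $A_n$, $B_2$, $B_3$, $G_2$. Moreover, $\mathscr N$ need not be equidimensional: for $SO_{11}$ with blocks $(1,2,2,1,2,2,1)$ it has components of codimensions 2 and 3.*

The last statement answers the equidimensionality question of [FJ2, §1.3] negatively in general type. For some non-flat $P$, Theorem 2 leaves the existence of a section undecided.

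Throughout, matrices act on row vectors. We write $[s]=\{1,\dots,s\}$ and $[s]'=[s-1]\cup\{s+1\}$. The symbol $\doteq$ means equality up to a nonzero constant.

## 2. A cell decomposition in type A

### 2.1 Lattices

Let $\mathfrak m$ consist of the strictly block upper triangular matrices for a composition $(c_1,\dots,c_k)$ of $n$. We call block $l$ a *column* of *height* $c_l$. For $x\in\mathfrak m$, let $x_{[i,j]}$ be its principal submatrix on blocks $i,\dots,j$. Let $R_{ij}$ be the blocks of $R(t)=(t-x)^{-1}$. Put
$$D_s[i,j]=\sum_{l=i}^j\min(c_l,s).$$

A *pair* of height $s$ is $p=(i,j)$ with $i<j$, $c_i=c_j=s$, and no column of height $s$ in between. By Jacobi's complementary minor formula, the Benlolo–Sanderson invariant is, up to sign,
$$f_p=\text{the coefficient of }t^{-D_s[i,j]}\text{ in }\det R_{ij}.$$
We use the known fact that the $f_p$ are irreducible and are all the generators [JM; FJ1, §5].

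Let $\mathcal O=\mathbb C[[t]]$ and $L_0=\mathcal O^n$. Write $\bar L=L/tL$ for a lattice $L$. Define
$$Y=\{L_0\supset L_1\supset\dots\supset L_k:\ tL_{l-1}\subset L_l,\ \dim L_{l-1}/L_l=c_l\}.$$
This is a tower of Grassmann bundles, so it is smooth, projective and irreducible.

As in Lusztig [L], the open set on which $\mathbb C^n\to L_0/L_k$ is bijective is $GL_n\times^P\mathfrak m$: transport the filtration and the action of $t$ to $\mathbb C^n$. For the point $x\in\mathfrak m$, the rows of $\operatorname{diag}(t-x_{[1,l]},1)$ form a basis of $L_l$. Thus $\mathfrak m\times P_u^-$ is an open chart of $Y$, where $P_u^-$ is the block lower unitriangular group.

Every $GL_n(\mathcal O)$-orbit in $Y$ meets $\mathfrak m$. Indeed, some $x\in\mathfrak m$ represents $t$ on the filtered space $L_0/L_k$, and two surjections of $\mathcal O^n$ onto the same module differ by an automorphism of $\mathcal O^n$.

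### 2.2 Cells

The following is a form of the gallery decomposition of [GL]. To a point of $Y$ we attach complete flags $U^l$ in $\bar L_l$, starting with the standard flag $U^0$.

Given $U^{l-1}$, choose a basis $u_1,\dots,u_n$ of $L_{l-1}$ adapted to it such that $L_l$ has the basis
$$u'_a=tu_a\quad(a\in S_l),\qquad u'_a=u_a\quad(a\notin S_l).$$
The $c_l$-element set $S_l$ records the Schubert cell of $L_l/tL_{l-1}\subset\bar L_{l-1}$. Define $U^l$ by listing first the $u'_a$ with $a\in S_l$ and then the others, each group in increasing order. Intrinsically, $U^l$ is built from the flags that $U^{l-1}$ induces on $tL_{l-1}/tL_l$ and on $L_l/tL_{l-1}$.

Put
$$d^l_s=\min(c_l,s)-|S_l\cap[s]|.$$
The sequence $d^l_0,\dots,d^l_n$ starts and ends at $0$. It rises by steps of $0$ or $1$ up to $s=c_l$, and then falls by such steps. Each sequence of this kind comes from exactly one $S_l$, whose Schubert cell has codimension $\sum_sd^l_s$.

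Thus $Y$ is partitioned into irreducible locally closed *cells* $C_{\mathbf d}$, of codimension $|\mathbf d|=\sum_{l,s}d^l_s$. They are $P_u^-$-stable, so $C_{\mathbf d}\cap\mathfrak m$ is empty or has codimension $|\mathbf d|$ in $\mathfrak m$. We say that $s$ *dies at* $l$ if $d^l_s>0$.

For an $s$-element set $I$, write $u_I=\bigwedge_{a\in I}u_a$. Then
$$t^{\min(c_l,s)}u_I=t^{\min(c_l,s)-|S_l\cap I|}u'_I.\tag{1}$$
So multiplication by $t^{\min(c_l,s)}$ induces a map $A_l:\Lambda^s\bar L_{l-1}\to\Lambda^s\bar L_l$. Let $\omega_l$ be the wedge of the standard basis vectors in block $l$.

**Lemma 4.**

(a) *If $s$ dies at $l$, then $A_l$ kills $\Lambda^sU^{l-1}_s$. Otherwise it maps this line onto $\Lambda^sU^l_s$.*

(b) *If $c_l=s$, the image of $A_l$ is $\Lambda^sU^l_s$. At points of $\mathfrak m$ it is spanned by $A_l\omega_l$.*

(c) *For a pair $p=(i,j)$ of height $s$ and $x\in\mathfrak m$, we have $A_j\cdots A_i\omega_i=f_p(x)A_j\omega_j$.*

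*Proof.* Formula (1) gives (a) and the first claim of (b). In the basis of $L_l$ from §2.1, $t^s\omega_l$ is a wedge of basis vectors, which completes (b). The two vectors in (c) are therefore proportional. The coordinate of $t^{D_s[i,j]}\omega_i$ along $t^s\omega_j$ is $t^{D_s[i,j]}\det R_{ij}$, which gives (c). ∎

Let $Y_p\subset Y$ be the set where $A_j\cdots A_i=0$. It is closed and $GL_n(\mathcal O)$-stable, and it meets $\mathfrak m$ in $V(f_p)$. By Lemma 4, **$Y_p$ is the union of the cells in which $s$ dies at some $l$ with $i<l\le j$.**

### 2.3 Components

A *stack* is a nonempty set of pairs $(i,j)$ whose heights are distinct and form an interval of integers, and which satisfy $\max i<\min j$. Call $\min j$ its *end*.

**Proposition 5.** *Let $T$ be any set of pairs. Then $Y_T=\bigcap_{p\in T}Y_p$ and $V(f_p:p\in T)$ have pure codimension $|T|$. The components of each correspond bijectively to the partitions of $T$ into stacks. A partition corresponds to the closure of the cell in which $d^l_s=1$ if a stack with end $l$ has a member of height $s$, and $d^l_s=0$ otherwise.*

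*Proof.* Each component of $Y_T$ is stable under the connected group $GL_n(\mathcal O)$, so it meets $\mathfrak m$. Thus the components of the two varieties correspond. By Krull's theorem they have codimension at most $|T|$.

The sets $\{(l,c_j):i<l\le j\}$, for $(i,j)\in T$, are disjoint. A cell lies in $Y_T$ exactly when $\mathbf d$ is nonzero somewhere on each of them, so such a cell has $|\mathbf d|\ge|T|$. The components are therefore the closures of the cells for which $\mathbf d$ has a single $1$ in each set and vanishes elsewhere.

For such a cell, group the pairs by the column $l$ in which their $1$ lies. The heights in a group form an interval containing $c_l$, and the member of height $c_l$ must have $j=l$. So each group is a stack with end $l$. Conversely, the stacks of a partition have distinct ends, so the stated rule defines a valid $\mathbf d$ of the required kind. ∎

When $T$ is the set of all pairs, this gives a short independent route to the classification of [FJ3, F]. For example, $(1,2,3,1,1,3,2)$ has six stack partitions, matching the six components listed in [FJ4]. Together with Theorem 1, it shows that $\mathscr N$ is normal exactly when there is no two-element stack.

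## 3. Proof of Theorem 1

We may assume $k\ge2$.

### 3.1 Bott–Samelson varieties

A *chain* is a sequence of lattices $F=(F_a)_{a\in\mathbb Z}$ with $F_{a-1}\subset F_a$ of colength one and $F_{a-n}=tF_a$. A complete flag in $\bar L$ determines a chain through $L$. Let $F^0$ be the chain of $U^0$, indexed so that $F^0_0=L_0$.

For any word $(a_1,\dots,a_r)$ in $\mathbb Z/n$, put
$$Z=\{(F^1,\dots,F^r):F^\nu_a=F^{\nu-1}_a\text{ whenever }a\not\equiv a_\nu\}.$$
This is a tower of $\mathbb P^1$-bundles. The divisors $Z_\nu=\{F^\nu=F^{\nu-1}\}$ have simple normal crossings. Each $Z_J=\bigcap_{\nu\in J}Z_\nu$ is the variety of a subword.

Let $\mathcal M_\nu$ be the class of $\bigotimes_{a=1}^n\det(F_a^\nu/t^NL_0)^{-1}$, for $N\gg0$. Put $\mathcal M=\mathcal M_r$. It is the pullback of a very ample class under the map $Z\to B$ onto the projective variety $B$ of possible last chains $F^r$.

At step $\nu$, with $a=a_\nu$, the relative tangent bundle is $\operatorname{Hom}(F^\nu_a/F^\nu_{a-1},F^\nu_{a+1}/F^\nu_a)$. The divisor $Z_\nu$ is the zero locus of the map $F^{\nu-1}_a/F^\nu_{a-1}\to F^\nu_{a+1}/F^\nu_a$. So the relative tangent class is $Z_\nu+\mathcal M_\nu-\mathcal M_{\nu-1}$. Summing over $\nu$ gives
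$$-K_Z\sim\sum_\nu Z_\nu+\mathcal M.\tag{2}$$

The next lemma is a version of a vanishing theorem of Lauritzen and Thomsen [LT].

**Lemma 6.** *If $\mathcal L$ is a nef line bundle on $Z$, then for every $J$ the map $H^0(Z,\mathcal L)\to H^0(Z_J,\mathcal L)$ is onto, and $H^q(Z_J,\mathcal L)=0$ for $q>0$.*

*Proof.* Fix $\nu$. Embed $Z$ in $Z'\times Z''$, where $Z'$ parametrises $(F^1,\dots,F^{\nu-1})$ and $Z''$ parametrises $(F^\nu,\dots,F^r)$ with $F^r\in B$. These are towers of $\mathbb P^1$-bundles over a point and over $B$ respectively, the second built from right to left. The loci $F^\mu=F^{\mu-1}$ are sections of the successive bundles.

On a $\mathbb P^1$-bundle, the pullback of an ample class plus a small positive multiple of a section is ample. Hence $\mathcal A=\mathcal M+\sum_{\mu\ne\nu}\gamma_\mu Z_\mu$ is ample on $Z$ for suitable rational numbers $0<\gamma_\mu<1$. By (2),
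$$\mathcal L-Z_\nu\equiv K_Z+\sum_{\mu\ne\nu}(1-\gamma_\mu)Z_\mu+(\mathcal L+\mathcal A).$$
Kawamata–Viehweg vanishing gives $H^q(Z,\mathcal L(-Z_\nu))=0$ for $q>0$. So restriction to $Z_\nu$ is onto on $H^0$ and bijective on higher cohomology. Both claims follow by induction on the length of the word. ∎

### 3.2 Normality and rational singularities

Put $n_l=c_1+\dots+c_l$. The chain of $U^l$ passes through $L_{l-1}$. The flag it defines in $\bar L_{l-1}$ has relative position $w_{S_l}$ to $U^{l-1}$, where $w_S$ lists the complement of $S$ and then $S$, each increasingly. The $w_S$ are the minimal coset representatives for the Grassmannian. Thus their Schubert cells project isomorphically to the Grassmannian cells, and $w_{S_l}\le w_{[c_l]}$ in the Bruhat order.

Choose a reduced word for each $w_{[c_l]}$, shift its letters by $-n_{l-1}$, and concatenate these $k$ words. For the resulting $Z$, define $\pi:Z\to Y$ by taking $L_l$ to be $F_{-n_l}$ at the end of the $l$-th word. Choosing reduced subwords for the $w_{S_l}$ shows that every $\overline{C_{\mathbf d}}$ is the birational image of some $Z_J$. In particular $\pi$ is birational, and by Proposition 5 every $Y_p$ is some $\pi(Z_\nu)$.

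Let $\mathcal H$ be ample on $Y$. Since $\pi_*\mathcal O_Z=\mathcal O_Y$, Lemma 6 shows that
$$H^0(Y,\mathcal H^N)\to H^0(Z_J,\pi^*\mathcal H^N)$$
is onto for all $N\ge0$, and that $\pi^*\mathcal H^N$ has no higher cohomology on $Z_J$. Take $N\gg0$ and apply Serre's theorems and the Leray spectral sequence. It follows that $\mathcal O_Y\to\pi_*\mathcal O_{Z_J}$ is onto and that $R^q\pi_*\mathcal O_{Z_J}=0$ for $q>0$. Thus
$$R\pi_*\mathcal O_{Z_J}=\mathcal O_{\pi(Z_J)}.$$
As $Z_J$ is smooth, $\pi(Z_J)$ is normal. By Kovács's criterion [K, Theorem 1], the same equality shows that $\pi(Z_J)$ has rational singularities. It is therefore Cohen–Macaulay.

### 3.3 Intersections

We use a log canonical boundary, as is done for Richardson varieties in [KS]. Take general $M_1,M_2\in|\mathcal M|$ and put
$$\Delta_Z=\sum_\nu Z_\nu+\tfrac12(M_1+M_2),\qquad\Delta=\pi_*\Delta_Z.$$
By (2), $K_Z+\Delta_Z\sim_{\mathbb Q}0$. Hence $K_Z+\Delta_Z=\pi^*(K_Y+\Delta)$. By Bertini's theorem, $\Delta_Z$ has simple normal crossing support. So $(Y,\Delta)$ is log canonical, and its log canonical centres are exactly the $\pi(Z_J)$ with $J\ne\emptyset$. Since $\Delta\ge\sum_pY_p$, restricting to the chart $\mathfrak m\times P_u^-$ proves assertion 3.

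By Ambro's theorem [A], a set-theoretic intersection of log canonical centres is a union of such centres, and every reduced union of centres is seminormal.

Let $W_1,W_2$ be two such unions. Consider the ring of pairs of functions on $W_1$ and $W_2$ that agree on $(W_1\cap W_2)_{\rm red}$. It is a finite extension of $\mathcal O_{W_1\cup W_2}$, bijective on spectra and trivial on residue fields. By seminormality it equals $\mathcal O_{W_1\cup W_2}$, which is the ring of pairs that agree on the scheme $W_1\cap W_2$. Hence that scheme is reduced.

So reduced unions of centres are closed under the three operations defining $\mathcal F$. They include the $Y_p$, which restrict on the chart to the reduced schemes $V(f_p)\times P_u^-$. Assertion 1 follows, and assertion 2 follows from §3.2. ∎

## 4. Networks

We will construct elements by a variant of the "gating" of [FJ2].

Draw $n'\gg0$ wires running from left to right, and place the columns $1,\dots,k$ along them. Column $l$ puts a *box* on each of the wires $1,\dots,c_l$. The boxes index the basis of $\mathbb C^n$, and the wires index a basis $\delta_a$ of $\mathbb C^{n'}$.

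Between or after the columns we may insert *switches*. A switch of type $a$ with parameter $z$ reconnects wires $a$ and $a+1$ by three weighted edges, according to the transfer matrix
$$\delta_a\mapsto z\delta_a+\delta_{a+1},\qquad\delta_{a+1}\mapsto\delta_a.$$

Let $x_{\alpha\beta}$ be the total weight of the paths from box $\alpha$ to a later box $\beta$ that meet no other box. Then $x\in\mathfrak m$. Define $\rho_{\alpha a}$ in the same way, using paths from $\alpha$ to the right end of wire $a$.

Since $R=\sum_{r\ge0}t^{-r-1}x^r$, the entries of $R$ and $R\rho$ are sums over all paths, with each box given weight $t^{-1}$. So they are computed by multiplying transfer matrices. On $\Lambda^s\mathbb C^{n'}$, after normalisation by $t^{\min(c_l,s)}$, column $l$ multiplies $\delta_I$ by $t^{\min(c_l,s)-|I\cap[c_l]|}$. We obtain two rules.

- Columns, and switches of type other than $s$, fix $\delta_{[s]}$ up to sign and preserve the grading by $|I\cap[s]|$.
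- A switch of type $s$ sends $\delta_{[s]}$ to $z\delta_{[s]}+\delta_{[s]'}$.

In particular, if exactly one switch of type $s$ lies between the columns of a pair $p$ of height $s$, and its parameter is $z$, then
$$f_p(x)=\pm z.\tag{3}$$

## 5. The generators in types B, C, D

We need the generators in a form adapted to the cells, so we derive them independently of [Pe].

Write $\mathfrak m_A$ for the type A nilradical of $(c_1,\dots,c_k)$. For $SO$, put $\epsilon=1$ and $\Omega=1_m$. For $Sp$, put $\epsilon=-1$ and let $\Omega$ be a direct sum of standard skew $2\times2$ blocks. Then $\mathfrak m$ consists of the matrices
$$X=\begin{pmatrix}x&y&b\\0&0&-\epsilon\Omega y^T\\0&0&-x^T\end{pmatrix},\qquad x\in\mathfrak m_A,\quad y\in\operatorname{Mat}_{n\times m},\quad b^T=-\epsilon b.$$
The $f_p(x)$ are among the generators. The upper right block of $(t-X)^{-1}$ is
$$-t^{-1}R(t)\,h(t)\,R(-t)^T,\qquad h(t)=tb-\epsilon y\Omega y^T.\tag{4}$$

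### 5.1 Determinants and Pfaffians

Let $H_t$ be the bilinear form on $\Lambda^s\mathbb C^n$ with matrix $t^{-\max(s-m,0)}\Lambda^sh(t)$. It is polynomial in $t$, because $h(0)$ has rank at most $m$. Since $h(-t)^T=\epsilon h(t)$, we have $H_{-t}^T=-H_t$ when $s$ is degenerate.

For an $s\times n$ matrix $u$ with rows $u_a$, put
$$\Gamma(u)=uy\Omega y^Tu^T,\qquad\Gamma'(u)=\begin{pmatrix}0&-\epsilon(uy)^T\\uy&ubu^T\end{pmatrix}.$$
Let $M(u)$ be $\Gamma(u)$ if $s<m$, $\Gamma'(u)$ if $s>m$, and the skew one of the two if $s=m$. A Schur complement calculation gives $H_0(u_{[s]},u_{[s]})\doteq\det M(u)$. It gives the corresponding formula for two different arguments as well.

For quadratic $s$, the matrix $M(u)$ is symmetric, and we put $\phi_s=\det M(u)$. For Pfaffian $s$, it is skew of even size, and we put $\phi_s=\operatorname{Pf}M(u)$. These are respectively a quadratic and a linear form in $u_{[s]}$. Put $\phi_0=1$. For an $s$-dimensional subspace $U$, the polynomial $\phi_s(U)$ in $(y,b)$ is defined up to a scalar.

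For degenerate $s$, Cayley's formula for a bordered skew determinant gives
$$H_0(u_{[s]'},u_{[s]})\doteq\phi_{s-1}(u_{[s-1]})\,\phi_{s+1}(u_{[s+1]}).\tag{5}$$

**Lemma 7.** *For a complete flag $U$ in $\mathbb C^n$, the $\phi_s(U_s)$, with $1\le s\le n$ not degenerate, form a regular sequence in $\mathbb C[y,b]$.*

*Proof.* After a change of basis, $U$ is the standard flag. Give the variable in position $(\alpha,\beta)$ of $\Gamma'(1_n)$ the weight $\alpha\beta$.

If $M=\Gamma'$, the rearrangement inequality shows that the unique term of least weight in $\det M$ is the antidiagonal product. This product is nonzero because $s\ge m$.

If $M=\Gamma$, let $p_I$ denote the maximal minors of the first $s$ rows of $y$. Then $\phi_s$ is either $\sum p_I^2$, or $\sum p_I$ over the sets $I$ that are unions of blocks of $\Omega$. Its unique term of least weight comes from the antidiagonal of $p_{[s]}$.

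In both cases the initial monomial of $\phi_s$ uses only positions with $\alpha+\beta=m+s+1$. So the initial monomials are pairwise coprime, and the lemma follows. ∎

### 5.2 The semi-invariants $\psi_s$

Let $\sigma_s$ denote the sum of the $s$ largest Jordan block sizes of a nilpotent operator. For lattices $L'\subset L$ of rank at least $s$, elementary divisors show that $\sigma_s(t|_{L/L'})$ is the least $\sigma$ with $t^\sigma\Lambda^sL\subset\Lambda^sL'$. Hence $\sigma_s$ is subadditive in extensions, and $\sigma_s(x_{[i,j]})\le D_s[i,j]$. Also, $\sigma_s(x)$ is the largest pole order of an $s\times s$ minor of $(t-x)^{-1}$.

**Lemma 8.** *In type A, suppose $i<j$, $c_i=c_j=s$ and $E\ge2s+\sigma_s(x_{[i+1,j-1]})$. Then $\sigma_s(x_{[i,j]})\le E$, with equality exactly when $t^{-E}$ has nonzero coefficient in $\det R_{ij}$.*

*Proof.* The bound follows from subadditivity. Consider an $s\times s$ minor of $(t-x_{[i,j]})^{-1}$ whose rows omit an index $\alpha$ of block $i$. It is either zero, or a minor of the resolvent of $x_{[i,j]}$ with row and column $\alpha$ deleted. By subadditivity its pole order is less than $E$. The same holds if its columns omit an index of block $j$. The only remaining minor is $\det R_{ij}$. ∎

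If $c_l=s$, let $\tilde v_l(t)$ be $t^{D_s[l,k]}$ times the wedge of the rows of $R(t)$ in block $l$. It is polynomial in $t$. Identifying $\bar L_k$ with $\mathbb C^n$ by the basis of §2.1, we have $\tilde v_l(0)=A_k\cdots A_l\omega_l$. Put $v_s=\tilde v_{j_s}(0)$. By Lemma 4, $v_s=0$ if $s$ dies at some $l>j_s$. Otherwise $v_s$ spans $\Lambda^sU^k_s$.

Regard $X$ as an element of the type A nilradical for the full symmetric composition, and let $l^*$ be the mirror image of block $l$. By (4),
$$N_l(t):=H_t\big(\tilde v_l(t),\tilde v_l(-t)\big)=\pm\, t^{D_s[l,l^*]}\det\big((t-X)^{-1}\big)_{l,l^*}.$$
Since $P$ is connected, a polynomial whose zero set is $P$-stable is a semi-invariant, and so are its factors.

**Active $s$, not degenerate.** Define $\psi_s=\phi_s(v_s)$. Then $N_{j_s}(0)\doteq\psi_s$ or $\psi_s^2$. By Lemma 8, its vanishing is a condition on the Jordan type of a subquotient of $X$, which is $P$-invariant. So $\psi_s$ is a semi-invariant.

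**Active $s$, degenerate.** Let $p=(i,j)$ be the last pair of height $s$. Each $N_l$ is odd in $t$, so $N_j(0)=0$. Lemma 8 gives $\sigma_s(X_{[j,j^*]})<D_s[j,j^*]$ for every $X$. By subadditivity, Lemma 8 then applies to $(i,i^*)$ with $E=D_s[i,i^*]-1$. Hence $N_i'(0)$ is a semi-invariant.

By Lemma 4(c), we can write $\tilde v_i=f_pv_s+tw+O(t^2)$. Therefore
$$N_i'(0)=f_p\psi_s,\qquad\text{where}\quad\psi_s:=f_p\,\tfrac{d}{dt}\big|_{t=0}H_t(v_s,v_s)+2H_0(w,v_s).$$
Thus $\psi_s$ is a semi-invariant.

**Lemma 9.** *Let $s$ be active and fix $x$. If $s$ is not degenerate, assume that $s$ dies at no $l>j_s$. If $s$ is degenerate, assume that $f_p(x)=0$ for its last pair $p$, and that neither $s-1$ nor $s+1$ dies anywhere. Then, as polynomials in $(y,b)$,*
$$\psi_s\doteq\prod_{a\in\Sigma(s)}\phi_a(U^k_a).$$

*Proof.* Only the degenerate case needs proof. By the shape of the sequences $d^l$, the height $s$ cannot die at a column of height other than $s$. So it dies at $j$, and $S_j=[s]'$.

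In a basis of $L_{j-1}$ as in §2.2, Lemma 4 gives
$$\xi:=t^{D_s[i,j-1]}\omega_i\in\kappa u_{[s]}+t\Lambda^sL_{j-1},\qquad\kappa\ne0.$$
Hence $t^{s-1}\xi\in\kappa u'_{[s]}+t^s\Lambda^sL_{j-1}$. Its class in $\Lambda^s\bar L_j$, together with $A_j\omega_j$, is a basis of the plane $\Lambda^{s-1}U^j_{s-1}\wedge U^j_{s+1}$.

For $l>j$, either $S_l\subset[s-1]$ or $S_l\supset[s+1]$. By (1), $A_l$ carries this plane for $U^{l-1}$ isomorphically onto the corresponding plane for $U^l$. The final images of our two vectors are $w$ and $v_s$. Since $\psi_s=2H_0(w,v_s)$ and $H_0$ is skew, (5) gives the result. ∎

**Proposition 10.** *The generators are exactly the $f_p$ and the $\psi_s$ with $s$ active.*

*Proof.* **Step 1: an upper bound for $g$.** The list has $k-\#\{s\text{ degenerate}:r_s=1\}$ members. The character group of $P$ has as a basis the block determinants $\chi_1,\dots,\chi_k$. To bound $g$ by the length of the list, it suffices to show that $\chi_{j_s}$ occurs in the weight of no semi-invariant when $s$ is degenerate and $r_s=1$.

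Let $\lambda$ be the partition dual to $(c_1,\dots,c_k,m,c_k,\dots,c_1)$. We use the Spaltenstein–Hesselink formula [H, §7]. It says that the Jordan type of the Richardson orbit is obtained from $\lambda$ by replacing $(\lambda_a,\lambda_{a+1})$ with $(\lambda_a-1,\lambda_{a+1}+1)$ for every degenerate $a$ with $r_a\ge1$.

Grade the natural module by its blocks. Split off a nondegenerate graded subspace $W\oplus W^*$, with $W$ and $W^*$ graded and isotropic, where $W$ consists of one line in each block of size greater than $s$ and one line in block $j_s$. Then $\dim W=\lambda_s-1=\lambda_{s+1}+1$. The partition attached to the orthogonal complement is $\lambda$ with parts $s$ and $s+1$ deleted.

Define $X\in\mathfrak m$ to be regular nilpotent on $W$, dual to this on $W^*$, and Richardson on the complement. By the formula, $X$ has the Richardson Jordan type, so its $P$-orbit is dense. It is fixed by the torus acting by $z$ on $W$ and $z^{-1}$ on $W^*$. The weight of every semi-invariant is therefore trivial on this torus. On the torus, $\chi_{j_s}=z$ and the other $\chi_l$ are trivial. This proves the bound.

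**Step 2: distinct factors.** Let $x_0$ come from the network with no switches. It has a dense orbit in $\mathfrak m_A$ [BHRR]. Each $\psi_s$ is nonzero by Lemma 9 and Proposition 5, so $\psi_s(x_0,y,b)$ is a nonzero polynomial. It vanishes at $y=b=0$.

Let $e_a$ and $e_a'$ be the last and penultimate boxes on wire $a$. At $x_0$ we have $v_s=\bigwedge_{a\le s}e_a$. In the degenerate case we also have $f_p=1$ and
$$\tilde v_i\equiv\bigwedge_{a\le s}(e_a+te'_a)\pmod{t^2}.\tag{6}$$
So $\psi_s(x_0,y,b)$ involves only variables indexed by these boxes. It is semi-invariant under $GL_s$ acting on the index $a$, and hence so is each of its irreducible factors. Each factor therefore involves a box on wire $s$, and none on a wire beyond $s$.

Thus the polynomials $\psi_s(x_0,y,b)$ are nonconstant and pairwise coprime. So each $\psi_s$ has an irreducible factor that divides no other member of the list. By Step 1, these factors and the $f_p$ are all the generators. Each $\psi_s$ is therefore a power of its own factor times a monomial in the $f_p$.

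**Step 3: no $f_p$ divides $\psi_s$.** Let $p=(i',j')$. At a general point of $V(f_p)$, the only death is that of $c_{j'}$ at $j'$. Lemma 9 then gives the claim, unless $s$ is degenerate and $p$ is not its last pair.

In that case, use the network with a single switch, of type $c_{j'}$ and parameter $0$, just before column $j'$. Then $f_p=0$ by (3). Formula (6) still holds up to sign, for some $2s$ distinct boxes. So $N_i'(0)$ is the same nonzero polynomial as before, up to sign and renaming of variables.

**Step 4: $\psi_s$ is not a proper power.** By Lemma 9 it suffices to check this for $\phi_s$ or $\phi_{s-1}\phi_{s+1}$, on the standard flag. A Pfaffian is linear in the variables of its last row, which settles the Pfaffian and degenerate cases. Let $s$ be quadratic. For $Sp$, $\phi_s$ has degree one in $b_{ss}$. For $SO$, taking the first $s-1$ rows of $y$ orthonormal makes it a quadratic form of rank $m-s+1\ge2$. ∎

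## 6. Proofs of Theorem 2 and Corollary 3

### Proof of Theorem 2(a)

Suppose the sets $\Sigma(s)$ are disjoint. Fix a cell $C_{\mathbf d}$ on which all the $f_p$ vanish. Let $q$ be the number of active $s$ for which the hypothesis of Lemma 9 fails on this cell.

Each such failure requires the death of some $a\in\Sigma(s)$, and these $q$ deaths are distinct. They also differ from the deaths required by the pairs. Indeed, if $s$ is not degenerate, the death occurs after column $j_s$. If $s$ is degenerate, disjointness implies that no column has height $s\pm1$. Hence
$$|\mathbf d|\ge\#\{\text{pairs}\}+q.$$

By Lemmas 7 and 9, for each $x$ in the cell the remaining $\psi_s$ cut out codimension $\#\{\text{active }s\}-q$ in the space of $(y,b)$. So the part of $\mathscr N$ over this cell has codimension at least $g$. Thus $P$ is flat.

Conversely, let $a\in\Sigma(s)\cap\Sigma(s')$ with $s\ne s'$. Let $T$ consist of the last pairs of those among $s,s'$ that are degenerate. The partition of $T$ into singletons gives a cell that meets $\mathfrak m_A$ in codimension $|T|$, and in which only degenerate heights die. Over this cell, impose $\phi_a(U^k_a)=0$. This gives a subset of $\mathfrak m$ of codimension $|T|+1$. By Lemma 9, the $|T|+2$ generators $\psi_s$, $\psi_{s'}$ and $f_p$ ($p\in T$) all vanish on it. So the generators are not a regular sequence, and $P$ is not flat. ∎

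### Proof of Theorem 2(b)

The existence of a Weierstrass section implies:

$(*)$ *At some point of $\mathscr N$, the differentials of the generators are linearly independent.*

Suppose $s$ and $s+1$ are active and quadratic, and consider such a point. Since $\psi_s$ is quadratic in $v_s$, we have $v_s\ne0$ there, and likewise $v_{s+1}\ne0$. Nearby, these vectors define regularly varying subspaces $U^k_s\subset U^k_{s+1}$.

In a local frame, $\psi_{s+1}$ and $\psi_s$ are units times $\det M$ and $\det M'$, where $M$ is a symmetric matrix of regular functions and $M'$ omits its last row and column. At our point both matrices have corank one, since both determinants vanish and their differentials do not.

Let $\zeta$ span the kernel of $M$. Then $\operatorname{adj}M\doteq\zeta^T\zeta$, so $\det M'=0$ forces the last coordinate of $\zeta$ to vanish. Thus $\zeta$ also spans the kernel of $M'$. Both differentials are then multiples of $\zeta\,dM\,\zeta^T$, contradicting $(*)$. ∎

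### Proof of Theorem 2(c)

**The network.** For each active $s$, choose $a(s)\in\Sigma(s)$ lying in no $\Sigma(s')$ with $j_{s'}<j_s$. The $a(s)$ are distinct. Insert the following switches.

- For each pair $p=(i,j)$: one of type $c_j$ and parameter $z_p$, immediately before column $j$.
- For each active $s$ that is not quadratic: one of type $a(s)$ and parameter $z_s$, immediately after column $j_s$.
- For each active quadratic $s$: one of type $s$ and parameter $z_s$, after everything else.

The choice of the $a(s)$ ensures two properties.

1. Between two switches of the same type $a$ there is a column of height $a$.
2. After column $j_s$, the only switch with type in $\Sigma(s)$ is the one with parameter $z_s$.

By (3), $f_p=\pm z_p$.

**The middle.** Take $n'\equiv m\pmod2$. Let $\iota$ be the product of the transpositions $(s,s+1)$ over all $s<n'$ that are degenerate, or active and quadratic. By hypothesis these transpositions are disjoint. They preserve $[m]$.

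Choose constant matrices $y_0$ and $b_0=-\epsilon b_0^T$ such that $h_0=tb_0-\epsilon y_0\Omega y_0^T$ is an $n'\times n'$ monomial matrix with permutation $\iota$. We require its entries to be constants in the first $m$ rows, and constant multiples of $t$ in the others. This is possible because $\iota$ has no fixed point on whichever of the two diagonal blocks must be skew.

Put $y=\rho y_0$ and $b=\rho b_0\rho^T$, so that $h=\rho h_0\rho^T$. We may then compute with the vectors $\tilde v_l\rho$ and the forms attached to $h_0$. For these forms, $H_t(\delta_I,\delta_J)=0$ unless $J=\iota I$. Moreover, $H_0(\delta_I,\delta_{\iota I})\ne0$ exactly when $|I\cap[m]|=\min(|I|,m)$.

**We claim that $\psi_s\doteq z_s$ for every active $s$.**

*Quadratic $s$.* Here $v_s\rho=\pm(z_s\delta_{[s]}+\delta_{[s]'})$, and $\iota$ exchanges $[s]$ and $[s]'$. So $\psi_s\doteq H_0(v_s\rho,v_s\rho)\doteq z_s$.

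*Pfaffian $s$.* Here $v_s\rho$ is $\pm z_s\delta_{[s]}$ plus a combination of the $\delta_I$ with $|I\cap[s]|=s-1$. The set $[s]$ is $\iota$-stable, so $\phi_s(\delta_{[s]})\ne0$. For each other $I$, let $a$ be the element of $[s]\setminus I$. If $\iota a\ne a$, then $\iota I\ne I$. If $\iota a=a$, then $G=SO$ and $a\le m\le s$, so $|I\cap[m]|<m$. Either way $\phi_s(\delta_I)=0$. The claim follows because $\phi_s$ is linear.

*Degenerate $s$, with last pair $p=(i,j)$.* Just after column $j$, the transported vector is $\pm(z_p\delta_{[s]}+t\delta_{[s]'})$. The next switch sends $\delta_{[s]'}$ to $z_s\delta_{[s]'}$ plus another basis wedge. By property 2, all later switches and columns fix $\delta_{[s]}$ and $\delta_{[s]'}$ up to sign, and preserve the span of the other basis wedges. Thus
$$\tilde v_i\rho=\pm z_p\delta_{[s]}+t\big(\pm z_s\delta_{[s]'}+\text{other wedges}\big).$$
Since $\iota[s]=[s]'$, we get $N_i'(0)\doteq z_pz_s$. Hence $\psi_s\doteq z_s$.

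**The map $z\mapsto X$ is affine-linear.** Consider a box-free path that leaves a switch of type $a$ on wire $a$, as it does after using a parameter edge. By property 1, the next switch it can meet has type $a-1$. It passes that switch with weight $1$ and leaves on wire $a-1$. By induction it never uses a second parameter edge. So $x$, $\rho$ and $y$ have degree at most one in $z$.

If such a path reaches the right end on wire $a$, its last switch has type $a$ and is not a pair switch, since otherwise it would enter a box. Thus $a$ is Pfaffian, or active and quadratic. No nonzero entry of $b_0$ links two such wires. So $b$ also has degree at most one.

We have an affine-linear map $\mathbb C^g\to\mathfrak m$ along which the generators are nonzero multiples of the coordinates. Its image is a Weierstrass section. ∎

### Proof of Corollary 3

**Existence.** Type A is [FJ2], or (3) with one switch for each pair.

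In types $B_2$ and $B_3$, the rank is too small for an active degenerate height or for two consecutive active quadratic heights. So Theorem 2(c) applies.

In $G_2$, the generators for the Borel subgroup are the two simple root coordinates. Each maximal parabolic has $g\le1$. For one of them, $G/P$ is a five-dimensional quadric, and the generator is the nondegenerate quadratic form on its cotangent space $\mathfrak m$. It restricts to a coordinate on a suitable affine line. For the other, $\mathfrak m/[\mathfrak m,\mathfrak m]$ is the space of binary cubics, and the generator is the discriminant. It equals $-4z$ on the line $u^2v+zv^3$.

**Non-existence.** By the proof of Theorem 2(b), condition $(*)$ fails for $(c_1,c_2)=(1,2)$ in $Sp_6$ (with $m=0$) and in $SO_9$ (with $m=3$).

In $D_4$, take the parabolic whose Levi factor corresponds to the central node. Then $\mathfrak m/[\mathfrak m,\mathfrak m]$ consists of triples of vectors in $\mathbb C^2$, as for the $D_4$ quiver. Their three pairwise determinants are generators. The common zero set of these is irreducible of codimension two, so $(*)$ fails.

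Let $Q$ be a standard parabolic of a standard Levi subgroup of $G$, and let $P$ be the standard parabolic of $G$ with the same Levi factor. The projection $\mathfrak m_P\to\mathfrak m_Q$ is equivariant, so generators for $Q$ pull back to generators for $P$. Failure of $(*)$ therefore passes from $Q$ to $P$. Every connected Dynkin diagram other than $A_n$, $B_2$, $B_3$, $G_2$ contains $C_3$, $B_4$ or $D_4$.

**The example in $SO_{11}$.** Here $g=3$, $\Sigma(1)=\{1\}$, $\Sigma(2)=\{1,3\}$ and $j_1<j_2$. By Theorem 2(c) there is a section, and hence a component of codimension 3. By Theorem 2(a) some component has smaller codimension. That codimension is 2, because the generators are pairwise coprime. ∎

## References

[A] F. Ambro, *Basic properties of log canonical centers*, in Classification of Algebraic Varieties, EMS, 2011.

[BHRR] T. Brüstle, L. Hille, C. M. Ringel, G. Röhrle, *The Δ-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$*, Algebr. Represent. Theory 2 (1999).

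[BS] E. Benlolo, Y. Sanderson, *On the hypersurface orbital varieties of $\mathfrak{sl}(N,\mathbb C)$*, J. Algebra 245 (2001).

[F] Y. Fittouhi, *Reverse tableaux and the surjectivity of the component map in type A*, arXiv:2604.27163.

[FJ1] Y. Fittouhi, A. Joseph, *Weierstrass sections for parabolic adjoint action in type A*, arXiv:2001.00447.

[FJ2] Y. Fittouhi, A. Joseph, *Parabolic adjoint action, Weierstrass sections and components of the nilfibre in type A*, arXiv:2106.14477.

[FJ3] Y. Fittouhi, A. Joseph, *The magic and mystery of component tableaux*, Indag. Math. (2026).

[FJ4] Y. Fittouhi, A. Joseph, *The reverse tableaux: a gateway to the surjectivity of the component map*, arXiv:2604.18100.

[GL] S. Gaussent, P. Littelmann, *LS galleries, the path model, and MV cycles*, Duke Math. J. 127 (2005).

[H] W. Hesselink, *Polarizations in the classical groups*, Math. Z. 160 (1978).

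[K] S. Kovács, *A characterization of rational singularities*, Duke Math. J. 102 (2000).

[KS] S. Kumar, K. Schwede, *Richardson varieties have Kawamata log terminal singularities*, IMRN (2014).

[L] G. Lusztig, *Green polynomials and singularities of unipotent classes*, Adv. Math. 42 (1981).

[LT] N. Lauritzen, J. F. Thomsen, *Line bundles on Bott–Samelson varieties*, J. Algebraic Geom. 13 (2004).

[Pe] E. Perelman, Ph.D. thesis, Weizmann Institute of Science; see the account in [FJ2, §1.2].
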